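\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\tlie}[1]{\tilde{\mathfrak{#1}}}
\newcommand{\om}{{\boldsymbol\omega}}
\newcommand{\bL}{{\boldsymbol\Lambda}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\LL}{{\mathbb L}}

\begin{document}

\title[Base Change for Hyper Loop Algebras]{A Short Proof of the Base Change Theorem\\ for Hyper Loop Algebras}
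\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\centerline{\small{
\begin{minipage}{350pt}
{\bf Abstract:} Jakeli\'c and Moura related the irreducible modules and the Weyl modules of a hyper loop algebra over an arbitrary field to those over its algebraic closure. We give a short proof of their theorem. It amounts to checking that two submodules of a Verma module are defined over the field generated by the highest $\ell$-weight. The finite-dimensionality of the Weyl modules and the classification of the irreducible modules are also proved, by arguments valid in every characteristic.
\end{minipage}}}

\section*{Introduction}

Let $\tlie g$ be the loop algebra of a complex simple Lie algebra $\lie g$, let $\KK$ be any field, and let $\FF$ be an algebraic closure of $\KK$. Garland's integral form of $U(\tlie g)$ gives rise to the hyper loop algebras $U(\tlie g)_\KK\subseteq U(\tlie g)_\FF$. To a tuple $\om$ of Drinfeld polynomials over $\FF$ one attaches a Weyl module $W_\FF(\om)$ and its irreducible quotient $V_\FF(\om)$ \cite{cp,jm1}. Jakeli\'c and Moura \cite{jm2} constructed analogues $W_\KK(\om)$ and $V_\KK(\om)$ over $\KK$. Their base change theorem \cite[Theorem 2.12]{jm2} identifies these with the $U(\tlie g)_\KK$-submodules of $W_\FF(\om)$ and $V_\FF(\om)$ generated by a vector of highest weight. It also says that the passage from $\FF$ to $\KK$ multiplies dimensions by $[\LL:\KK]$, where $\LL$ is the field generated over $\KK$ by the coefficients of $\om$. The results on tensor products, blocks, and multiplicities in \cite{jm2,jm3} all depend on this theorem.

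The proof in \cite{jm2}, which is the only one we know of, first develops the theory of Weyl modules over $\KK$. It then traps $\dim W_\KK(\om)$ between two estimates, one of which comes from a filtration of $W_\KK(\om)\otimes_\KK\FF$ involving all the conjugates of $\om$. This filtration is derived from a structure theorem for modules over polynomial algebras, whose proof uses normal bases and a separate analysis of inseparable extensions.

We extend scalars from $\LL$ instead of $\KK$, and then no conjugates appear. The Verma modules over $\KK$ and $\FF$ are $U(\tlie n^-)_\ZZ\otimes\LL$ and $U(\tlie n^-)_\ZZ\otimes\FF$. The Weyl module is the quotient by the submodule generated by certain weight spaces, and the irreducible module is the quotient by the solution space of a linear system with coefficients in $\LL$. Both constructions commute with $-\otimes_\LL\FF$, and the theorem follows.

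Two facts about modules over $\FF$ complete the picture: the description of the possible highest $\ell$-weights and the finite-dimensionality of $W_\FF(\om)$. They are due to Chari and Pressley \cite{cp} in characteristic zero and to Jakeli\'c and Moura \cite{jm1} in positive characteristic. We prove them too. The first is the vanishing of a $2\times2$ minor. For the second, one induction shows that the divided powers of root vectors with coefficients in an ideal of finite codimension kill the generator. This replaces the nested inductions on PBW monomials in \cite{jm1,jm2}. No result of \cite{jm1,jm2} is assumed. We use only the integral forms and commutation formulas of Kostant and Garland, which those papers also take for granted, and textbook facts.

Several of the ideas have precedents. The action of $\LL$ on $W_\KK(\om)$ is an instance of the right action of the Cartan part on Weyl modules, which goes back to \cite{cp}. It was developed in \cite{cfk}, together with the description of Weyl modules by a restriction on weights, and carried over to hyperalgebras over algebraically closed fields in \cite{bc}. The linear system is the usual description of the radical of the Shapovalov form. Ideals of finite codimension are a standard tool in characteristic zero \cite{cp,cfk}, where divided powers cause no difficulty. Fields attached to highest weights play a similar role for pseudo-reductive groups in the work of Bate and Stewart \cite{bs1,bs2}.

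Sections \ref{ss:hyper} and \ref{ss:int} collect the background. The facts over $\FF$ are proved in Section \ref{ss:hlw}. In Section \ref{ss:wm} we realize the Weyl modules and the irreducible modules as quotients of Verma modules. Section \ref{ss:bc} contains the base change theorem and the classification over $\KK$.

\section{Preliminaries}

\subsection{Hyperalgebras}\label{ss:hyper}\hfill\\

We keep the fields $\KK\subseteq\FF$ of the introduction, and $\EE$ stands for either of them. Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a finite-dimensional complex simple Lie algebra with positive roots $R^+$ and Chevalley basis $\{x_\alpha^\pm,h_i:\alpha\in R^+,i\in I\}$, and put $h_\alpha=[x_\alpha^+,x_\alpha^-]$. The weight lattice $P$ carries the usual partial order. For a subalgebra $\lie a\subseteq\lie g$, let $\tlie a=\lie a\otimes\CC[t,t^{-1}]$. Set $\lie b=\lie h\oplus\lie n^+$, $x_{\alpha,r}^\pm=x_\alpha^\pm\otimes t^r$, $x^{(k)}=x^k/k!$, and
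$$\Lambda_\alpha^\pm(u)=\sum_{r\ge0}\Lambda_{\alpha,\pm r}u^r=\exp\Big(-\sum_{s\ge1}\frac{h_\alpha\otimes t^{\pm s}}{s}u^s\Big).$$
The subscript $\alpha$ is replaced by $i$ for the $i$-th simple root.

Let $U(\tlie g)_\ZZ$ be the subring of $U(\tlie g)$ generated by all $(x_{\alpha,r}^\pm)^{(k)}$. For a subalgebra $\lie a\subseteq\tlie g$, put $U(\lie a)_\ZZ=U(\lie a)\cap U(\tlie g)_\ZZ$ and $U(\lie a)_\EE=U(\lie a)_\ZZ\otimes\EE$. The hyper loop algebra $U(\tlie g)_\EE$ inherits a Hopf algebra structure from $U(\tlie g)$. A superscript $0$ denotes the augmentation ideal. The following theorem is due to Kostant (see \cite[\S26]{hum}) and Garland \cite[Theorem 5.8 and Lemma 5.11]{gar}.

\begin{thm}\label{t:pbw}\hfill
\begin{enumerate}
\item Multiplication $U(\tlie n^-)_\ZZ\otimes U(\tlie h)_\ZZ\otimes U(\tlie n^+)_\ZZ\to U(\tlie g)_\ZZ$ is bijective, and the ordered monomials in the $(x_{\alpha,r}^\pm)^{(k)}$ form a basis of $U(\tlie n^\pm)_\ZZ$.
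\item $U(\lie h)_\ZZ$ is the ring of polynomial functions on $\lie h^*$ with integer values on $P$, and it is generated by the $\binom{h_i}{k}$. The ring $U(\tlie h)_\ZZ$ contains all $\Lambda_{\alpha,r}$ and is generated by the $\binom{h_i}{k}$ and the $\Lambda_{i,r}$, $r\in\ZZ$.\hfill\qedsymbol
\end{enumerate}
\end{thm}

For $g=\sum_r g_r(u)t^r\in\FF[t,t^{-1}][[u]]$, define
$$(x_\alpha^-\otimes g)^{(k)}=\sum_{\sum k_r=k}\ \prod_r g_r(u)^{k_r}(x_{\alpha,r}^-)^{(k_r)}\in U(\tlie n^-)_\FF[[u]].$$
For fixed $\alpha$ these elements commute and obey the usual rules for divided powers: if $c\in\FF[[u]]$, then
\begin{equation}\label{e:dp}
\begin{aligned}
(x_\alpha^-\otimes cg)^{(k)}&=c^k(x_\alpha^-\otimes g)^{(k)},\\
(x_\alpha^-\otimes(g+g'))^{(k)}&=\sum_{j=0}^k(x_\alpha^-\otimes g)^{(k-j)}(x_\alpha^-\otimes g')^{(j)}.
\end{aligned}
\end{equation}

We need two commutation formulas, valid for $k,l\ge0$ and $s\in\ZZ$. Kostant's formula \cite[Lemma 26.2]{hum}, applied to the $\lie{sl}_2$-triple $x_{\alpha,-s}^+,h_\alpha,x_{\alpha,s}^-$, reads
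\begin{equation}\label{e:kos}
(x_{\alpha,-s}^+)^{(l)}(x_{\alpha,s}^-)^{(k)}=\sum_{j=0}^{\min(k,l)}(x_{\alpha,s}^-)^{(k-j)}\binom{h_\alpha-k-l+2j}{j}(x_{\alpha,-s}^+)^{(l-j)}.
\end{equation}
Garland's formula says that, modulo $U(\tlie g)_\FF U(\tlie n^+)_\FF^0$,
\begin{equation}\label{e:gar}
\sum_{l\ge0}(-u)^l(x_{\alpha,\pm1-s}^+)^{(l)}(x_{\alpha,s}^-)^{(k+l)}\equiv\Big(x_\alpha^-\otimes\frac{t^s}{1-ut^{\pm1}}\Big)^{(k)}\Lambda_\alpha^\pm(u).
\end{equation}
For $s=1$ and the upper sign this is \cite[Lemma 7.5]{gar}. The other cases follow from the automorphisms $x_{\alpha,r}^\pm\mapsto x_{\alpha,r\pm1}^\pm$ and $t\mapsto t^{-1}$ of the loop algebra of $\lie{sl}_2$.

\subsection{Integrable Modules}\label{ss:int}\hfill\\

For a $U(\tlie g)_\EE$-module $V$ and $\mu\in P$, let $V_\mu$ be the subspace on which each $y\in U(\lie h)_\ZZ$ acts as the scalar $y(\mu)$. Distinct $\mu$ give distinct characters of $U(\lie h)_\EE$, because an integer $n$ is determined by $(1+u)^n\in\EE[[u]]$. We have $(x_{\alpha,r}^\pm)^{(k)}V_\mu\subseteq V_{\mu\pm k\alpha}$. Call $V$ a weight module if $V=\bigoplus_{\mu\in P}V_\mu$. This property passes to submodules and quotients. It holds for every finite-dimensional $V$, since it holds for finite-dimensional $U(\lie g)_\EE$-modules \cite[II.1.19--20]{jan}.

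A weight module generated by a vector $v$ will be called integrable if $(x_\alpha^\pm)^{(k)}v=0$ for all $\alpha\in R^+$ and all large $k$. This is automatic if the module is finite-dimensional. The next lemma and its proof are standard.

\begin{lem}\label{l:int}
If $V$ is integrable, the function $\mu\mapsto\dim V_\mu$ is invariant under the Weyl group. If, in addition, all weights of $V$ are $\le\lambda$, then there are finitely many of them, and $V_{\lambda-k\alpha}=0$ for all $\alpha\in R^+$ and all integers $k>\lambda(h_\alpha)$.
\end{lem}

\begin{proof}
Let $x\in\{\pm x_\alpha^+,\pm x_\alpha^-\}$ and $y\in U(\tlie g)_\ZZ$. The elements
$$y_j=\frac{(\ad x)^j}{j!}\,y=\sum_{a+b=j}x^{(a)}y(-x)^{(b)}$$
lie in $U(\tlie g)_\ZZ$, vanish for large $j$, and satisfy $x^{(k)}y=\sum_{j\le k}y_jx^{(k-j)}$. Hence $e^x=\sum_kx^{(k)}$ is a well-defined operator on $V$, with inverse $e^{-x}$, and $e^xye^{-x}=e^{\ad x}(y)$. The automorphism $e^{\ad x_\alpha^+}e^{-\ad x_\alpha^-}e^{\ad x_\alpha^+}$ acts on $\lie h$ as the reflection $s_\alpha$. Therefore $e^{x_\alpha^+}e^{-x_\alpha^-}e^{x_\alpha^+}$ maps $V_\mu$ onto $V_{s_\alpha\mu}$.

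If the weights are $\le\lambda$, it follows that they are $\ge w_0\lambda$, where $w_0$ is the longest element of the Weyl group. Finally, $s_\alpha(\lambda-k\alpha)>\lambda$ when $k>\lambda(h_\alpha)$.
\end{proof}

\section{Finite-Dimensional Representations}

\subsection{Highest-$\ell$-Weight Modules}\label{ss:hlw}\hfill\\

In this subsection we work over $\FF$. A highest-$\ell$-weight module is a $U(\tlie g)_\FF$-module $V$ generated by a nonzero vector $v\in V_\lambda$, $\lambda\in P$, such that $U(\tlie n^+)_\FF^0v=0$ and $U(\tlie h)_\FF$ acts on $v$ through a character $\chi$. We call $\chi$ the highest $\ell$-weight of $V$. Since $V=U(\tlie n^-)_\FF v$, it is a weight module with weights $\le\lambda$, and $V_\lambda=\FF v$.

Let $\mathcal P_\FF^+$ be the set of tuples $\om=(\om_i(u))_{i\in I}$ of polynomials over $\FF$ with $\om_i(0)=1$. Let $m_i$ be the degree of $\om_i(u)$ and $b_i$ its leading coefficient, and define $\wt(\om)\in P$ by $\wt(\om)(h_i)=m_i$. By Theorem \ref{t:pbw}(b), at most one character $\chi_\om$ of $U(\tlie h)_\FF$ satisfies
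\begin{equation}\label{e:chi}
\binom{h_i}{k}\mapsto\binom{m_i}{k},\qquad\Lambda_i^+(u)\mapsto\om_i(u),\qquad\Lambda_i^-(u)\mapsto b_i^{-1}u^{m_i}\om_i(u^{-1}).
\end{equation}
The usual construction with evaluation modules (cf. \cite{jm1}) shows that there is one.

\begin{lem}\label{l:ev}
For every $\om\in\mathcal P_\FF^+$ there is a finite-dimensional highest-$\ell$-weight module whose highest $\ell$-weight satisfies \eqref{e:chi}.
\end{lem}

\begin{proof}
The natural homomorphism $U(\tlie g)\to U(\lie g)\otimes\CC[t,t^{-1}]$ maps $U(\tlie g)_\ZZ$ into $U(\lie g)_\ZZ\otimes\ZZ[t,t^{-1}]$ and $\Lambda_i^\pm(u)$ to $(1-t^{\pm1}u)^{h_i}$. Setting $t=a\in\FF^\times$ gives a homomorphism $U(\tlie g)_\FF\to U(\lie g)_\FF$. A highest-weight vector of the $j$-th fundamental $\lie g$-module generates a lattice under $U(\lie g)_\ZZ$ \cite[\S27.1]{hum}. Tensoring this lattice with $\FF$ and pulling back, we get a finite-dimensional highest-$\ell$-weight module on whose generator $\Lambda_i^\pm(u)$ acts as $(1-a^{\pm1}u)^{\delta_{ij}}$.

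Take one such module for each $j\in I$ and each factor $1-au$ of $\om_j(u)$, counted with multiplicity. The series $\Lambda_i^\pm(u)$ are group-like, so the tensor product of the generators generates the required module.
\end{proof}

\begin{prop}\label{p:hlw}
Let $V$ be an integrable highest-$\ell$-weight module.
\begin{enumerate}
\item The highest $\ell$-weight of $V$ is $\chi_\om$ for some $\om\in\mathcal P_\FF^+$.
\item $V$ is finite-dimensional.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v\in V_\lambda$ be the generator. Fix $\alpha\in R^+$ and write $m=\lambda(h_\alpha)$, $x_r^\pm=x_{\alpha,r}^\pm$, and $\Lambda_{\alpha,r}v=c_rv$, so that $c_0=1$. By Lemma \ref{l:int}, $V_{\lambda-m\alpha}$ is one-dimensional and $V_{\lambda-k\alpha}=0$ for $k>m$. In particular, $m\ge0$. The case $k=0$ of \eqref{e:gar} gives
\begin{equation}\label{e:c}
(x_0^+)^{(r)}(x_1^-)^{(r)}v=(-1)^rc_rv,\qquad(x_{-1}^+)^{(r)}(x_0^-)^{(r)}v=(-1)^rc_{-r}v
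\end{equation}
for $r\ge0$. Hence $c_{\pm r}=0$ for $r>m$.

(a) If $0\le r\le m$ and $w\in V_{\lambda-r\alpha}$, then
$$(x_{-s}^+)^{(m)}(x_s^-)^{(m-r)}w=(x_{-s}^+)^{(r)}w.$$
Indeed, the weights of $V$ are $\le\lambda$, so only the term $j=m-r$ of \eqref{e:kos} contributes, and its binomial coefficient acts as $\binom{m-r}{m-r}=1$. Now put
$$w_r=(x_0^-)^{(m-r)}(x_1^-)^{(r)}v=(x_1^-)^{(r)}(x_0^-)^{(m-r)}v.$$
The last formula, with $s=0$ and with $s=1$, together with \eqref{e:c} gives
$$(x_0^+)^{(m)}w_r=(-1)^rc_rv,\qquad(x_{-1}^+)^{(m)}w_r=(-1)^{m-r}c_{r-m}v.$$
All the $w_r$ lie on the line $V_{\lambda-m\alpha}$. Therefore the matrix
$$\begin{pmatrix}c_0&c_1&\cdots&c_m\\ c_{-m}&c_{1-m}&\cdots&c_0\end{pmatrix}$$
has rank one, and $c_mc_{-r}=c_{m-r}$ for $0\le r\le m$. Taking $r=m$ shows that $c_m\ne0$. For simple roots $\alpha$, these are the relations \eqref{e:chi}.

(b) Let $c(u)=\sum_{r=0}^mc_ru^r$ and $f=t^mc(t^{-1})$. We prove by induction on $k\ge1$ that
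\begin{equation}\label{e:ideal}
(x_\alpha^-\otimes g)^{(k)}v=0\qquad\text{for all}\quad g\in f\,\FF[t,t^{-1}].
\end{equation}
By \eqref{e:dp} and the induction hypothesis, it suffices to treat $g=t^sf$. For $n\ge m$, the coefficient of $u^n$ in $c(u)/(1-ut)$ is $t^{n-m}f$. Thus
$$c(u)\,\frac{t^s}{1-ut}=q+u^m\frac{t^sf}{1-ut},$$
where $q$ is a polynomial in $u$ of degree $<m$. Apply $(x_\alpha^-\otimes-)^{(k)}v$ to both sides and use \eqref{e:dp}. The coefficients of the last series are multiples of $f$, so the terms with $0<j<k$ vanish by the induction hypothesis. We are left with
$$c(u)^k\Big(x_\alpha^-\otimes\frac{t^s}{1-ut}\Big)^{(k)}v=(x_\alpha^-\otimes q)^{(k)}v+u^{km}\Big(x_\alpha^-\otimes\frac{t^sf}{1-ut}\Big)^{(k)}v.$$
Since $(x_s^-)^{(k+l)}v=0$ for $l\ge m$, formula \eqref{e:gar} shows that the left side is $c(u)^{k-1}$ times a polynomial of degree $<m$. So it has degree $<km$ in $u$, as does the first term on the right. Comparing coefficients of $u^{km}$ gives $(x_\alpha^-\otimes t^sf)^{(k)}v=0$, which proves \eqref{e:ideal}.

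The polynomial $f$ has degree $m$ and $f(0)=c_m\ne0$. Hence every $t^s$, $s\in\ZZ$, is congruent modulo $f$ to some $p_s\in\FF[t]$ of degree $<m$. By \eqref{e:dp} and \eqref{e:ideal},
\begin{equation}\label{e:reduce}
(x_{\alpha,s}^-)^{(k)}v=(x_\alpha^-\otimes p_s)^{(k)}v.
\end{equation}

Filter $U(\tlie n^-)_\FF$ by the degree of the ordered monomials, $(x_{\alpha,s}^-)^{(k)}$ having degree $k$. The associated graded algebra is commutative, because over $\ZZ$ it embeds in the symmetric algebra of $\tlie n^-$. Give $V=U(\tlie n^-)_\FF v$ the quotient filtration. Then $\gr V$ is a cyclic module over this commutative algebra, hence a quotient algebra of it. By \eqref{e:reduce}, it is generated by the classes of the $(x_{\alpha,s}^-)^{(k)}$ with $\alpha\in R^+$, $k\ge1$, and $0\le s<\lambda(h_\alpha)$. Only finitely many monomials in these generators have a given weight. So the weight spaces of $V$ are finite-dimensional, and by Lemma \ref{l:int} only finitely many are nonzero.
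\end{proof}

\subsection{Weyl Modules}\label{ss:wm}\hfill\\

Fix $\om\in\mathcal P_\FF^+$ and put $\lambda=\wt(\om)$. Let $\EE(\om)\subseteq\FF$ be the field generated over $\EE$ by the coefficients of $\om$, and set $\deg(\om)=[\KK(\om):\KK]$. These coefficients are algebraic over $\EE$, so they generate $\EE(\om)$ as an $\EE$-algebra. It then follows from \eqref{e:chi} that
$$\chi_\om\big(U(\tlie h)_\EE\big)=\EE(\om).$$
Thus the kernel $\mathcal J_\EE(\om)$ of $\chi_\om$ on $U(\tlie h)_\EE$ is a maximal ideal, and $\EE(\om)$ is an irreducible $U(\tlie h)_\EE$-module.

\begin{defn}\label{d:wm}
The Verma module $M_\EE=M_\EE(\om)$ is the $U(\tlie g)_\EE$-module generated by a vector $v$ subject to the relations
$$U(\tlie n^+)_\EE^0v=0,\qquad\mathcal J_\EE(\om)v=0.$$
The Weyl module $W_\EE(\om)$ is obtained by adding the relations $(x_\alpha^-)^{(k)}v=0$ for $\alpha\in R^+$ and $k>\lambda(h_\alpha)$.
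\end{defn}

This is the Weyl module of \cite[Definition 2.8]{jm2}, where $\mathcal J_\EE(\om)$ is given by generators (see the remark after Corollary \ref{c:class}).

By Theorem \ref{t:pbw}(a), $U(\tlie b)_\EE=U(\tlie h)_\EE U(\tlie n^+)_\EE$. Its part of positive weight is the ideal $U(\tlie h)_\EE U(\tlie n^+)_\EE^0$. Letting this ideal act as zero on $\EE(\om)$, we have
\begin{equation}\label{e:verma}
M_\EE=U(\tlie g)_\EE\otimes_{U(\tlie b)_\EE}\EE(\om)=U(\tlie n^-)_\ZZ\otimes_\ZZ\EE(\om).
\end{equation}
So $M_\EE$ is a weight module with weights $\le\lambda$, and $(M_\EE)_\lambda=\EE(\om)$. Let $\pi:M_\EE\to\EE(\om)$ be the projection along the other weight spaces.

\begin{lem}\label{l:ker}\hfill
\begin{enumerate}
\item The kernel $N_\EE$ of $M_\EE\to W_\EE(\om)$ is the additive span of the vectors $yw$ with $y\in U(\tlie g)_\ZZ$, $w\in(M_\EE)_{\lambda-k\alpha}$, $\alpha\in R^+$, and $k>\lambda(h_\alpha)$.
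\item $W_\EE(\om)$ has a unique irreducible quotient $V_\EE(\om)$, and the kernel of $M_\EE\to V_\EE(\om)$ is
$$N'_\EE=\{w\in M_\EE:\pi(yw)=0\text{ for all }y\in U(\tlie g)_\ZZ\}.$$
\end{enumerate}
\end{lem}

\begin{proof}
The span in (a) is a submodule containing the vectors $(x_\alpha^-)^{(k)}v$, $k>\lambda(h_\alpha)$, so it contains $N_\EE$. The opposite inclusion is Lemma \ref{l:int} applied to $W_\EE(\om)$.

The set $N'_\EE$ is a submodule and $v\notin N'_\EE$. Since $(M_\EE)_\lambda$ is irreducible over $U(\tlie h)_\EE$ and generates $M_\EE$, it meets every proper submodule trivially. A proper submodule, being the sum of its weight spaces, therefore lies in $\ker\pi$ and hence in $N'_\EE$. Finally, $W_\EE(\om)\ne0$, because the generator of the module of Lemma \ref{l:ev} satisfies its defining relations, by Lemma \ref{l:int}.
\end{proof}

\subsection{Base Change}\label{ss:bc}\hfill\\

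For a highest-$\ell$-weight $U(\tlie g)_\FF$-module $V$ with generator $v\in V_\lambda$, put $V^{f_\KK}=U(\tlie g)_\KK v$, as in \cite{jm2}. Rescaling $v$ does not change the isomorphism class of this $U(\tlie g)_\KK$-module. We can now prove \cite[Theorem 2.12]{jm2}.

\begin{thm}\label{t:bc}
For every $\om\in\mathcal P_\FF^+$, the modules $V_\KK(\om)$ and $W_\KK(\om)$ are finite-dimensional, and:
\begin{enumerate}
\item $V_\KK(\om)\cong V_\FF(\om)^{f_\KK}$ and $\dim_\KK V_\KK(\om)=\deg(\om)\dim_\FF V_\FF(\om)$.
\item $W_\KK(\om)\cong W_\FF(\om)^{f_\KK}$ and $\dim_\KK W_\KK(\om)=\deg(\om)\dim_\FF W_\FF(\om)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\LL=\KK(\om)$. In terms of \eqref{e:verma}, the $U(\tlie g)_\KK$-homomorphism $M_\KK\to M_\FF$ with $v\mapsto v$ is the inclusion
$$U(\tlie n^-)_\ZZ\otimes\LL\subseteq U(\tlie n^-)_\ZZ\otimes\FF.$$
Thus $M_\FF=M_\KK\otimes_\LL\FF$, and the same holds for each weight space. The map $\pi$ and the action of $U(\tlie g)_\ZZ$ are $\FF$-linear on $M_\FF$. By Lemma \ref{l:ker}, it follows that $N_\KK\subseteq N_\FF$ and $N'_\KK\subseteq N'_\FF$ are $\LL$-subspaces.

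Lemma \ref{l:ker}(a) shows that $N_\KK$ spans $N_\FF$ over $\FF$. Next, write a given $w\in N'_\FF$ as $\sum_ja_jw_j$, where $w_j\in M_\KK$ and the $a_j\in\FF$ are linearly independent over $\LL$. For $y\in U(\tlie g)_\ZZ$ we have $\sum_ja_j\pi(yw_j)=0$ and $\pi(yw_j)\in\LL$. Hence each $w_j$ lies in $N'_\KK$, so $N'_\KK$ spans $N'_\FF$.

Passing to quotients, we obtain isomorphisms
$$W_\KK(\om)\otimes_\LL\FF\cong W_\FF(\om),\qquad V_\KK(\om)\otimes_\LL\FF\cong V_\FF(\om),$$
which match the generators. In particular, $W_\KK(\om)$ embeds in $W_\FF(\om)$ with image $U(\tlie g)_\KK v$, and
$$\dim_\KK W_\KK(\om)=[\LL:\KK]\dim_\LL W_\KK(\om)=\deg(\om)\dim_\FF W_\FF(\om).$$
The same holds for $V_\KK(\om)$. All these dimensions are finite by Proposition \ref{p:hlw}(b).
\end{proof}

\begin{rem}
For any finite-dimensional quotient $V=M_\FF/S\ne0$ we have $V^{f_\KK}=M_\KK/(S\cap M_\KK)$. This gives the inequality $\dim_\KK V^{f_\KK}\ge\deg(\om)\dim_\FF V$ of \cite[Proposition 2.11]{jm2}, and shows that equality holds exactly when $S\cap M_\KK$ spans $S$.
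\end{rem}

We finish with the classification \cite[Corollary 2.9]{jm2}. Let $[\om]$ be the orbit of $\om$ under ${\rm Aut}(\FF/\KK)$. Let $\KK[\bL]\subseteq U(\tlie h)_\KK$ be the subalgebra generated by the $\Lambda_{i,r}$ with $r>0$. It acts irreducibly on $\KK(\om)$ through $\chi_\om$. A finite-dimensional $U(\tlie g)_\KK$-module is a highest-quasi-$\ell$-weight module if it is generated by an irreducible $U(\tlie h)_\KK$-submodule $\mathcal V$ with $U(\tlie n^+)_\KK^0\mathcal V=0$. It has highest quasi-$\ell$-weight $[\om]$ if all composition factors of $\mathcal V$ over $\KK[\bL]$ are isomorphic to $\KK(\om)$. The modules $W_\KK(\om)$ and $V_\KK(\om)$ are examples.

\begin{cor}\label{c:class}
Every finite-dimensional highest-quasi-$\ell$-weight module has highest quasi-$\ell$-weight $[\om]$ for a unique orbit $[\om]\subseteq\mathcal P_\FF^+$, and is then a quotient of $W_\KK(\om)$. The map $[\om]\mapsto V_\KK(\om)$ is a bijection between these orbits and the isomorphism classes of finite-dimensional irreducible $U(\tlie g)_\KK$-modules.
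\end{cor}

\begin{proof}
If $\om'=\sigma(\om)$ with $\sigma\in{\rm Aut}(\FF/\KK)$, then $\chi_{\om'}=\sigma\circ\chi_\om$ on $U(\tlie h)_\KK$. So $\mathcal J_\KK(\om)$, $W_\KK(\om)$, and $V_\KK(\om)$ depend only on $[\om]$. Conversely, suppose that $\KK(\om)\cong\KK(\om')$ as $\KK[\bL]$-modules. Then $\chi_\om$ and $\chi_{\om'}$ have the same kernel on $\KK[\bL]$, so some $\KK$-isomorphism of fields $\KK(\om)\to\KK(\om')$ takes $\om$ to $\om'$. It extends to an automorphism of $\FF$, and $[\om]=[\om']$. This proves the uniqueness. It also proves the injectivity, since $\KK(\om)$ is the top weight space of $V_\KK(\om)$.

Let $V$ be generated by $\mathcal V$ as above. A common eigenvector of $U(\tlie h)_\FF$ in $\mathcal V\otimes_\KK\FF$ generates a finite-dimensional highest-$\ell$-weight submodule of $V\otimes_\KK\FF$. By Proposition \ref{p:hlw}(a), its highest $\ell$-weight is some $\chi_\om$. The annihilator of $\mathcal V$ in $U(\tlie h)_\KK$ is a maximal ideal contained in $\mathcal J_\KK(\om)$, so it equals $\mathcal J_\KK(\om)$. Hence $\mathcal V\cong\KK(\om)$ and $V$ is a quotient of $M_\KK(\om)$. By Lemma \ref{l:int}, it is a quotient of $W_\KK(\om)$.

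If $V$ is any finite-dimensional irreducible module, take for $\mathcal V$ an irreducible $U(\tlie h)_\KK$-submodule of a weight space of maximal weight. Then $V$ is an irreducible quotient of some $W_\KK(\om)$, so $V\cong V_\KK(\om)$.
\end{proof}

\begin{rem}
In \cite[Definition 2.8]{jm2}, the place of $\mathcal J_\KK(\om)$ is taken by the ideal $\mathcal J$ generated by three families: the elements $\binom{h_i}{k}-\binom{\lambda(h_i)}{k}$, the annihilator of $\KK(\om)$ in $\KK[\bL]$, and elements $\Lambda_{i,-r}-f_{i,r}$ for $r>0$. Here $f_{i,r}\in\KK[\bL]$ is chosen to act as $\Lambda_{i,-r}$ on the space $\mathcal V$ of every finite-dimensional module of highest quasi-$\ell$-weight $[\om]$. We have just seen that the annihilator of $\mathcal V$ is $\mathcal J_\KK(\om)$, so $\mathcal J\subseteq\mathcal J_\KK(\om)$. By Theorem \ref{t:pbw}(b), $U(\tlie h)_\KK/\mathcal J$ is a quotient of the field $\KK(\om)$. Hence $\mathcal J=\mathcal J_\KK(\om)$, and the two definitions of the Weyl module agree.
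\end{rem}

\end{document}
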